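\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}

\title{A short proof of the diameter barrier for array and tensor scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Array scaling is a convex optimization problem, and tensor scaling is its geodesically convex counterpart. Franks and Reichenbach proved that for both problems all approximate minimizers can lie exponentially far from the origin. We give a short and elementary proof of this theorem. Our instance is supported on the diagonal together with $O(n)$ three-term progressions in $\{0,\pm1,\pm2,\pm4,\dots\}$. An approximate minimizer has to be convex along these progressions, which forces it to double from each power of two to the next.

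The argument raises the lower bound from $\Omega(2^{n/3}\log(1/\eps))$ to $\Omega(2^{n/2}\log(1/\eps))$, and it applies to all $\eps\le(4n)^{-2}$ rather than only to $\eps\le\exp(-Cn^2\log n)$. The same progressions also yield the exponential upper bounds on the margin and the gap in every order $d\ge3$.
\end{abstract}

\section{Introduction}

A scaling problem asks for the least norm in an orbit of a matrix group. The \emph{commutative setting}, where the group consists of diagonal matrices, contains matrix scaling and array scaling. The \emph{noncommutative setting} contains operator scaling and tensor scaling. Iterative algorithms in both settings are analysed through the \emph{diameter}, which is the distance from the starting point to an approximate minimizer, and through the \emph{margin} or \emph{gap}, which measures how nearly scalable an unscalable instance can be.

Franks and Reichenbach \cite{FR} showed that from order three onwards the diameter can be exponentially large, while the margin and gap are exponentially small. We reprove these results from a single construction. Our main concern is the diameter bound, whose complete proof is Section~\ref{sec:diam}. Theorems~\ref{thm:diam}, \ref{thm:margin}, \ref{thm:nc} and~\ref{thm:gap} below imply the theorems with the same numbers in the arXiv version of \cite{FR}, and no result of that paper is used. Logarithms are natural.

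\subsection{The commutative setting: array scaling}

Let $\bar x$ denote the mean of the entries of $x\in\RR^n$. The \emph{capacity} of an array $p\in(\RR^n_{\ge0})^{\ot3}$ is
\[
\capa(p):=\inf_{x,y,z\in\RR^n}f_p(x,y,z),\qquad
f_p(x,y,z):=\sum_{i,j,k}p_{ijk}\,e^{x_i+y_j+z_k-\bar x-\bar y-\bar z}.
\]
When the capacity is positive, minimizing $f_p$ amounts to rescaling the slices of $p$ until they all have the same sum.

\subsubsection{Diameter lower bounds}

\paragraph{Known bounds.}
For matrices the diameter is polynomial in the input size and $\log(1/\eps)$, and fast high-precision algorithms rest on this fact \cite{CMTV}. Straszak and Vishnoi \cite{SV} gave a superpolynomial lower bound for general geometric programs. For three-dimensional arrays, \cite{FR} gives an instance with $O(n)$ nonzero entries of bit complexity $O(n)$ and diameter $\Omega(2^{n/3}\log(1/\eps))$ for all $\eps\le\exp(-Cn^2\log n)$. We know of no other proof of this bound.

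\paragraph{Main theorem.}
Our instance has the same normalization as the one in \cite{FR}.

\begin{thm}\label{thm:diam}
For every $n\ge3$ there is an array $p\in(\RR^n_{\ge0})^{\ot3}$ with unit sum and $\capa(p)=1/2$ that has the following properties. It has fewer than $3n$ nonzero entries, each the reciprocal of an integer at most $4n$. For all $0<\eps\le(4n)^{-2}$,
\[
f_p(x,y,z)\le\capa(p)+\eps\quad\Longrightarrow\quad\|(x,y,z)\|_2\ge2^{n/2-5}\log(1/\eps).
\]
\end{thm}

\paragraph{Implications and relation to the literature.}
A method that starts at the origin and takes steps of polynomial length therefore needs exponentially many steps, even for inverse polynomial accuracy. This confirms the expectation in \cite{FR} that the restriction on $\eps$ there could be relaxed considerably. A small change to the instance replaces $2^{n/2}$ by $2^n$; see Remark~\ref{rem:onearm}.

\subsubsection{Margins}

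Write $\bar e_i:=e_i-\frac1n(1,\dots,1)\in\RR^n$. The positions of a $d$-dimensional array correspond to the \emph{weights} $\Omega_{n,d}:=\{\bar e_1,\dots,\bar e_n\}^d\subseteq(\RR^n)^d$.

\begin{dfn}[Margin]
The margin $\gamma(\Omega_{n,d})$ is the least value of $\dist(0,\conv\Gamma)$ over all nonempty $\Gamma\subseteq\Omega_{n,d}$ with $0\notin\conv\Gamma$.
\end{dfn}

\begin{thm}\label{thm:margin}
There is a constant $C>0$ such that $\gamma(\Omega_{n,d})\le2^{-Cnd}$ for all $n\ge2$ and $d\ge3$.
\end{thm}

The case $n=2$ goes back to Alon and V\~u \cite{AV}. The proof in \cite{FR} treats $n=2$, $d=3$ and $d=6r-3$ by three constructions and then pads. We use one construction for all large $nd$. The explicit exponents in \cite[Theorem~2.1]{FR} are better than ours, and we do not try to match them.

\subsubsection{Proof techniques for the commutative setting}

As in \cite{FR}, the support of our array has a part with uniform marginals and a part that must be scaled away. In \cite{FR} the first part is built from a tree and carries the exponential behaviour, while the second is a single entry. One must then find a tristochastic weighting of the tree, compute a kernel, and bound the nonzero singular values from below. We take the first part to be the diagonal and put the exponential behaviour into the second. Each entry that is scaled away gives a linear inequality, and the proof consists of adding these up.

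Two ingredients are borrowed. Doubling along a chain of triples that share a fixed index occurs in Kravtsov's vertices of the axial assignment polytope \cite{Kra}, which \cite{FR} uses for the margin. Isolating a diagonal by means of quadratic weights is a device of Strassen \cite{Str87,Str91}, and the use of squares to exclude progressions is familiar from Behrend \cite{Beh}.

\subsection{The noncommutative setting: tensor scaling}

The group $G=\SL(n,\CC)^d$ acts on $(\CC^n)^{\ot d}$ by $g\cdot v=(g_1\ot\dots\ot g_d)v$, and $\capa(v):=\inf_{g\in G}\|g\cdot v\|^2$. The geodesic ball $B_R\subseteq G$ of radius $R$ about the identity consists of the elements $Ue^H$, where $U$ is a tuple of unitary matrices and $H$ is a tuple of Hermitian matrices with $\|H\|_F\le R$.

\subsubsection{Diameter lower bound}

\begin{thm}\label{thm:nc}
For every $n\ge3$ there is a tensor $v\in(\CC^n)^{\ot3}$ with $1/4\le\capa(v)\le\|v\|^2\le1$ that has the following properties. It has fewer than $3n$ nonzero entries, all equal to $1/\lfloor2\sqrt n\rfloor$. For all $0<\eps\le(4n)^{-2}$,
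\[
\inf_{g\in B_R}\|g\cdot v\|^2\ge\capa(v)+\eps,\qquad\text{where }R=2^{n/2-6}\log(1/\eps).
\]
\end{thm}

\paragraph{Implications and relation to the literature.}
Unlike the tensor in \cite{FR}, ours does not depend on $\eps$. For large $n$ the admissible range of $\eps$ extends far above the gap defined below, as was asked for in \cite{FR}. See \cite{CNW} for the consequences of an exponential diameter for interior-point methods.

\subsubsection{Gaps}

For $v\ne0$, the $j$-th \emph{quantum marginal} $\rho_j$ is the Gram matrix of the $n$ slices of $v/\|v\|$ in direction $j$. Put $\mu(v):=(\rho_j-I/n)_{j\in[d]}$. The \emph{moment polytope} $\Delta(v)\subseteq(\RR^n)^d$ is the closure of the set of tuples of ordered spectra of $\mu(g\cdot v)$, for $g\in G$. By the Kempf--Ness theorem, $0\notin\Delta(v)$ if and only if $\capa(v)=0$; see \cite{KN,BFG}. We need this fact only for Theorem~\ref{thm:gap}.

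\begin{dfn}[Gap]
The gap $\gamma_G(n,d)$ is the least value of $\dist(0,\Delta(v))$ over all nonzero $v\in(\CC^n)^{\ot d}$ with $0\notin\Delta(v)$.
\end{dfn}

\begin{thm}\label{thm:gap}
There is a constant $C>0$ such that $\gamma_G(n,d)\le2^{-Cnd}$ for all $n\ge2$ and $d\ge3$.
\end{thm}

\subsubsection{Proof technique in the noncommutative case: triangular matrices}

In \cite{FR} the diameter bound passes from arrays to tensors through a projection in a Hadamard manifold and two rounding lemmas. Our support satisfies the linear equation $a+b=2c$, so it is an antichain for suitable orders on the indices. Triangular matrices act on the entries in an antichain through their diagonals alone. This observation underlies Strassen's theory of oblique tensors \cite{Str91}; see also \cite[Section~2]{CVZ}. It lets us replace the geometry by a QR decomposition. No rounding is needed, because all nonzero entries of our tensor are equal. For the gap we follow \cite{FR} in using free supports, a notion found in \cite{Fra}.

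\subsection{Organization of the paper}

Section~\ref{sec:diam} contains the construction and the proof of Theorem~\ref{thm:diam}. Section~\ref{sec:margin} treats the margin, and Section~\ref{sec:nc} the noncommutative case. We do not revisit the further results of \cite{FR} on diameters for $d>3$, polynomials and quivers.

\section{Diameter bounds in the commutative case}\label{sec:diam}

\subsection{Proof outline}

We index the coordinates by integers and support $p$ on the diagonal and on some progressions $(a,b,c)$ with $a+b=2c$. The diagonal determines the capacity, so near the infimum the other entries must be tiny. This makes the second differences $z_a+z_b-2z_c$ at least $\frac12\log(1/\eps)$. The progression $(1,-1,0)$ then gives $z$ a kink at zero, and the progressions $(0,2c,c)$ double its effect again and again.

\subsection{The construction}\label{subsec:constr}

Let $n\ge3$ and $m:=\lfloor(n-3)/2\rfloor\ge n/2-2$. In place of $[n]$ we use the index set $A$ formed by the first $n$ terms of the sequence
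\[
0,\ 1,\ -1,\ 2,\ -2,\ 4,\ -4,\ \dots
\]
It contains $0,\pm1,\dots,\pm2^m$. Let $D:=\{(a,a,a):a\in A\}$ and
\[
E:=\{(1,-1,0),\,(-1,1,0)\}\ \cup\ \{(0,2c,c),\,(2c,0,c): c=\pm2^s,\ 0\le s<m\}.
\]
Then $|E|=4m+2\le2n-4$, and $E$ is closed under exchanging the first two entries. Every $(a,b,c)\in E$ has distinct entries and satisfies
\begin{equation}\label{eq:squares}
a+b=2c,\qquad a^2+b^2-2c^2=\tfrac12(a-b)^2>0.
\end{equation}

The exponential growth comes from one identity. Give the first two triples of $E$ the coefficient $\lambda_{abc}:=1/2$ and the others $\lambda_{abc}:=1/(4|c|)$, so that $\lambda_{abc}=\lambda_{bac}$ and $\sum_E\lambda_{abc}\ge1$. For any real numbers or vectors $(z_a)_{a\in A}$,
\begin{equation}\label{eq:telescope}
\sum_{(a,b,c)\in E}\lambda_{abc}\,(z_a+z_b-2z_c)=2^{-m}\,(z_{2^m}+z_{-2^m}-2z_0).
\end{equation}
Indeed, put $\varphi(c):=(z_c+z_{-c}-2z_0)/c$. The first two triples contribute $\varphi(1)$. The four triples with last entry $\pm2^s$ contribute $\varphi(2^{s+1})-\varphi(2^s)$. Thus the sum telescopes to $\varphi(2^m)$.

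\begin{prp}\label{prp:main}
Let $p$ be an array with support $D\cup E$ that equals $\alpha$ on $D$ and whose nonzero entries are all at least $1/(4n)$.
\begin{enumerate}
\item The capacity of $p$ is $n\alpha$.
\item If $0<\eps\le(4n)^{-2}$ and $f_p(x,y,z)\le n\alpha+\eps$, then $\max z-\min z\ge2^{n/2-4}\log(1/\eps)$.
\end{enumerate}
\end{prp}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
Let $p$ equal $1/(2n)$ on $D$, equal $1/(2|E|)$ on $E$, and vanish elsewhere. Apply Proposition~\ref{prp:main} and use $\|z\|_2\ge\frac12(\max z-\min z)$.
\end{proof}

\subsection{Proof of the properties of the construction}

\begin{proof}[Proof of Proposition~\ref{prp:main}]
Adding a constant to $x$ does not change $f_p$, so we may assume $\bar x+\bar y+\bar z=0$. Then the numbers $s_a:=x_a+y_a+z_a$ sum to zero, and
\begin{equation}\label{eq:excess}
f_p(x,y,z)-n\alpha=\sum_{a\in A}\alpha\,(e^{s_a}-1-s_a)+\sum_{(a,b,c)\in E}p_{abc}\,e^{x_a+y_b+z_c}.
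\end{equation}
Every term on the right is nonnegative. For $x_a=y_a=-ta^2$ and $z_a=2ta^2$ all $s_a$ vanish, and the second sum tends to zero as $t\to\infty$ by \eqref{eq:squares}. This proves the first item.

For the second item put $\delta:=4n\eps$, and note that $\delta\le\sqrt\eps\le1/12$. Each term in \eqref{eq:excess} is at most $\eps$, and each coefficient is at least $1/(4n)$. Hence
\[
s_a\ge-1-\delta\quad\text{for }a\in A,\qquad\qquad x_a+y_b+z_c\le\log\delta\quad\text{for }(a,b,c)\in E.
\]
Adding the second inequality for $(a,b,c)$ and $(b,a,c)$ gives $s_a+s_b-(z_a+z_b-2z_c)\le2\log\delta$. Since $\log(1/\delta)\ge\log12>2+2\delta$, every $(a,b,c)\in E$ satisfies
\begin{equation}\label{eq:convex}
z_a+z_b-2z_c\ \ge\ 2\log(1/\delta)-2-2\delta\ \ge\ \log(1/\delta)\ \ge\ \tfrac12\log(1/\eps).
\end{equation}
Inserting this into \eqref{eq:telescope} yields
\[
2(\max z-\min z)\ \ge\ z_{2^m}+z_{-2^m}-2z_0\ \ge\ 2^{m-1}\log(1/\eps),
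\]
and $m\ge n/2-2$ finishes the proof.
\end{proof}

\begin{rem}\label{rem:onearm}
Up to \eqref{eq:convex}, the proof uses only that $E$ is symmetric in its first two entries and satisfies $a^2+b^2>2c^2$. We may therefore also take $A=\{0,1,2,4,\dots,2^{n-2}\}$ and let $E$ consist of $(1,1,0)$ and the triples $(0,2c,c)$, $(2c,0,c)$ for $c=1,2,4,\dots,2^{n-3}$. Now $|E|=2n-3$, and \eqref{eq:convex} gives $z_1-z_0\ge\frac14\log(1/\eps)$ and $z_{2c}-z_0\ge2(z_c-z_0)$. So Theorem~\ref{thm:diam} even holds with $2^{n-5}$ in place of $2^{n/2-5}$. We prefer the two-sided instance because it also serves for tensors.
\end{rem}

\section{The margin of array scaling}\label{sec:margin}

A set $\Gamma\subseteq\Omega_{n,d}$ is \emph{free} if any two distinct elements differ in at least two of their $d$ components. The following proposition implies Theorem~\ref{thm:margin}; freeness will be used for the gap. As in \cite[Section~2.3]{FR}, we encode a large index set by words over $[n]$.

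\begin{prp}\label{prp:margin}
There is a constant $C>0$ such that for all $n\ge2$ and $d\ge3$ some free set $\Gamma\subseteq\Omega_{n,d}$ satisfies $0<\dist(0,\conv\Gamma)\le2^{-Cnd}$.
\end{prp}

\begin{proof}
The set $\{(\bar e_1,\bar e_i,\dots,\bar e_i):i\in[n]\}$ is free, and its convex hull has distance $\|\bar e_1\|_2\in(0,1)$ from the origin. For small $C$ this settles the finitely many cases with $nd<80$. So let $nd\ge80$.

\emph{The weights.} Put $r:=\lfloor d/3\rfloor$ and $N:=r(n-1)+1\ge nd/10+1$. Take $A,E,m,\lambda$ from Section~\ref{subsec:constr} with $N$ in place of $n$. Exactly $N$ words in $[n]^r$ have at most one letter different from $1$. Label them $P^a$, $a\in A$, with $P^0=(1,\dots,1)$. For words $P,Q,R\in[n]^r$ set
\[
w(P):=(\bar e_{P_1},\dots,\bar e_{P_r}),\qquad
\omega(P,Q,R):=\big(w(P),w(Q),w(R),\bar e_{P_1},\dots,\bar e_{P_1}\big)\in\Omega_{n,d},
\]
where $\bar e_{P_1}$ is repeated $d-3r$ times at the end. Write $w_a:=w(P^a)$, and define
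\[
\Gamma_D:=\{\omega(P,P,P):P\in[n]^r\},\qquad\Gamma_E:=\{\omega(P^a,P^b,P^c):(a,b,c)\in E\}.
\]
Among the triples of words used here, any two words determine the third. If the two are equal, the triple is constant; otherwise it comes from $E$, where $a+b=2c$. Hence $\Gamma_D\cup\Gamma_E$ is free.

\emph{Nonnegative relations.} The elements of $\Gamma_D$ sum to zero. The vectors $w_a-w_0$, $a\ne0$, are the vectors $e_i-e_1$, $i\ne1$, placed in one of the $r$ components. They are linearly independent, so some linear form $\ell$ satisfies $\ell(w_a)=\ell(w_0)+a^2$ for all $a\in A$. The linear form $(w,w',w'',\dots)\mapsto\ell(w)+\ell(w')-2\ell(w'')$ vanishes on $\Gamma_D$ and is positive on $\Gamma_E$ by \eqref{eq:squares}. Thus a vanishing nonnegative combination of $\Gamma_D\cup\Gamma_E$ involves only $\Gamma_D$.

\emph{A short vector.} By the symmetry of $\lambda$ and by \eqref{eq:telescope},
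\begin{align*}
u&:=\sum_{(a,b,c)\in E}\lambda_{abc}\big(\omega(P^a,P^b,P^c)-\omega(P^a,P^a,P^a)\big)\\
&\phantom{:}=-2^{-m-1}\big(0,\ 0,\ w_{2^m}+w_{-2^m}-2w_0,\ 0,\dots,0\big).
\end{align*}
Therefore $\|u\|_2\le2^{1/2-m}\le2^{(5-N)/2}\le2^{2-nd/20}\le2^{-nd/40}$.

Adding a large multiple of $\sum_{\omega\in\Gamma_D}\omega=0$ expresses $u$ as a nonnegative combination of $\Gamma_D\cup\Gamma_E$ with coefficients $\lambda$ on $\Gamma_E$. Choose such a combination whose support $\Gamma$ is minimal. If $0\in\conv\Gamma$, the corresponding relation involves only $\Gamma_D$, and subtracting a suitable multiple of it shrinks the support. Hence $0\notin\conv\Gamma$. The coefficients sum to at least $\sum_E\lambda_{abc}\ge1$, and dividing by this sum gives a point of $\conv\Gamma$ of norm at most $\|u\|_2$.
\end{proof}

\section{The noncommutative case}\label{sec:nc}

\subsection{Triangular matrices and the diameter bound}

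Index the standard basis of $\CC^n$ by the set $A$ from Section~\ref{subsec:constr}, in increasing order. Let $\kappa(M)$ be the ratio of the largest to the smallest singular value of an invertible matrix $M$.

\begin{lem}\label{lem:triangular}
Let $v\in(\CC^n)^{\ot3}$ be supported on triples with $a+b=2c$, and put $p_{abc}:=|v_{abc}|^2$. For every $g\in\SL(n,\CC)^3$ there are $x,y,z\in\RR^n$ with
\[
f_p(x,y,z)\le\|g\cdot v\|^2\qquad\text{and}\qquad\max z-\min z\le2\log\kappa(g_3).
\]
Moreover, $\capa(v)=\capa(p)$.
\end{lem}

\begin{proof}
By Gram--Schmidt, $g=(U_1X,U_2Y,U_3Z)$ with $U_i$ unitary, $X,Y$ upper triangular and $Z$ lower triangular. Put $x_a:=\log|X_{aa}|^2$, and define $y,z$ in the same way from $Y,Z$. These vectors have mean zero, because the determinants have modulus one. Let $v':=(X\ot Y\ot Z)v$, so that
\[
v'_{abc}=\sum_{a'\ge a,\ b'\ge b,\ c'\le c}X_{aa'}Y_{bb'}Z_{cc'}\,v_{a'b'c'}.
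\]
If $a+b=2c$, a nonzero term requires $2c'=a'+b'\ge a+b=2c\ge2c'$, which forces $(a',b',c')=(a,b,c)$. Consequently
\[
\|g\cdot v\|^2=\|v'\|^2\ge\sum_{a+b=2c}|X_{aa}Y_{bb}Z_{cc}\,v_{abc}|^2=f_p(x,y,z).
\]
The diagonal entries of $Z$ are its eigenvalues. Their moduli lie between the extreme singular values of $Z$, which are those of $g_3$. This gives the bound on $z$.

It follows that $\capa(v)\ge\capa(p)$. Conversely, every value $f_p(x,y,z)$ equals $\|g\cdot v\|^2$ for a diagonal $g$, namely $g_1=\diag(e^{(x_a-\bar x)/2})$ and likewise for $g_2,g_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nc}]
Let $k:=\lfloor2\sqrt n\rfloor$, and let $v$ equal $1/k$ on $D\cup E$ and vanish elsewhere. The array $p=|v|^2$ satisfies the hypotheses of Proposition~\ref{prp:main} with $\alpha=1/k^2\ge1/(4n)$. By Lemma~\ref{lem:triangular}, $\capa(v)=n\alpha\ge1/4$. Also $\|v\|\le1$, since
\[
k^2\ge(2\sqrt n-1)^2=3n-3+(\sqrt n-2)^2>|D\cup E|.
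\]
Let $g=Ue^H\in B_R$. Any two eigenvalues of $H_3$ differ by at most $\sqrt2R$. So Lemma~\ref{lem:triangular} provides $x,y,z$ with $f_p(x,y,z)\le\|g\cdot v\|^2$ and
\[
\max z-\min z\le2\sqrt2R<2^{n/2-4}\log(1/\eps).
\]
Proposition~\ref{prp:main} now gives $\|g\cdot v\|^2>\capa(v)+\eps$.
\end{proof}

\subsection{Freeness and the gap}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take $\Gamma$ from Proposition~\ref{prp:margin}, and let the convex combination $h=\sum_{\omega\in\Gamma}\nu_\omega\omega$ be the point of $\conv\Gamma$ nearest to the origin. Then $h\cdot\omega\ge\|h\|_2^2>0$ for all $\omega\in\Gamma$. Let $v$ be the unit tensor with entry $\sqrt{\nu_\omega}$ at the position corresponding to $\omega\in\Gamma$, and with zeros elsewhere.

Each of the $d$ components of $h$ has coordinate sum zero. Hence $e^{-t\diag(h)}$ lies in $G$, and it multiplies the entry at $\omega$ by $e^{-t\,h\cdot\omega}$. Letting $t\to\infty$ shows $\capa(v)=0$, so $0\notin\Delta(v)$. Since $\Gamma$ is free, distinct parallel slices of $v$ have disjoint supports. The quantum marginals are therefore diagonal, and $\mu(v)=\diag(h)$. We conclude that $\dist(0,\Delta(v))\le\|h\|_2\le2^{-Cnd}$.
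\end{proof}

\end{document}
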